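\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\IR{\mathbb R}
\def\IN{\mathbb N}
\def\ZF{\mathbf{ZF}}
\def\ZFC{\mathbf{ZFC}}
\def\DC{\mathbf{DC}}
\def\HB{\mathbf{HB}}
\def\M{\mathbf{M}}
\def\CH{\mathbf{CH}}
\def\MA{\mathbf{MA}}
\newcommand\norme[1]{\|#1\|}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\spanv}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{axiom}{}

\begin{document}
\title{James' sup theorem is equivalent to the Hahn-Banach axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
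Morillon derived James' sup theorem, in the form ``sup-reflexive spaces are J-reflexive'', from the Hahn-Banach axiom and Dependent Choices. We remove Dependent Choices and show that, in $\ZF$, this theorem is equivalent to the Hahn-Banach axiom. The main ingredient is the following: {\em ``If there is a mean on $\IN$ vanishing on finite sets, then every bounded set on which all continuous functionals attain their supremum satisfies the double limit condition''}. This hypothesis is also necessary. We also show that Morillon's question whether *weak block compactness of a dual ball implies its *weak convex block compactness is undecidable in $\ZFC$.
\end{abstract}

\maketitle

\section{Preliminaries}
\subsection{Introduction}
Let $E$ be a real normed space, with closed unit ball $\Gamma_E$, continuous dual $E'$ and canonical mapping $j_E : E \to E''$. We use the terminology of \cite{Mo05}. The space $E$ is {\em sup-reflexive} when each $f \in E'$ has a maximum on $\Gamma_E$, and {\em onto-reflexive} when $j_E$ is surjective. It is {\em J-reflexive} when
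$$\inf_{n} \dist\big(\spanv\{a_i : i<n\}, \conv\{a_i : i \ge n\}\big)=0$$
for every sequence $(a_n)_{n \in \IN}$ of $\Gamma_E$. For Banach spaces these three properties are equivalent in $\ZFC$, by theorems of James \cite{Ja64,Ja72}. The difficult implication, ``sup-reflexive $\Rightarrow$ J-reflexive'', is James' sup theorem.

Morillon \cite{Mo05} proved it from the Hahn-Banach axiom $\HB$ and the axiom of Dependent Choices $\DC$. To our knowledge, this has remained the weakest set of axioms known to suffice. The proof of Pryce \cite{Pr}, the later proofs (see \cite{Ka,Pf,Mo-Wh}) and the quantitative theorem of Cascales, Kalenda and Spurn\'y \cite{CKS} are all written in $\ZFC$. The arguments of Pryce and of Morillon both choose infinitely many points of $E$ in succession, each of which serves to refine a sequence of functionals. In this paper we give a proof which avoids these choices, and we deduce the exact strength of the theorem.

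\subsection{Presentation of the results}
The ambient theory is $\ZF$, and any further axiom is indicated in the heading of the statement which uses it. A {\em Banach space} is a normed space in which every Cauchy filter converges. A {\em mean} is a linear mapping $m : \ell^\infty(\IN) \to \IR$ such that $m(t) \le \limsup_n t_n$ for every $t$. We denote by $\M$ the statement that a mean exists. It is a special case of $\HB$ (see Section~\ref{sec:AC}).

For a non-empty bounded subset $S$ of $E$, let $\gamma(S)$ be the supremum of the numbers
$$\lim_n \lim_k f_n(x_k) - \lim_k \lim_n f_n(x_k),$$
taken over the sequences $(f_n)_n$ of $\Gamma_{E'}$ and $(x_k)_k$ of $S$ for which all these limits exist. Thus $\gamma(S)=0$ is Grothendieck's double limit condition. In Section~\ref{sec:james} we prove:

\begin{theorem}[$\M$] \label{theo:main}
Let $S$ be a non-empty bounded subset of a normed space $E$, and let $0<r<\gamma(S)$. There exists $h \in E'$ which has no maximum on $S$. More precisely, if $\xi \in E''$ satisfies $\xi(u) \le \sup_S u$ for every $u \in E'$, and $\xi(h)=\sup_S h$, then $\dist(\xi,j_E[E]) \ge r/2$.
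\end{theorem}

\noindent In $\ZFC$ this estimate is the main theorem of \cite{CKS}, and the unit ball of $\ell^1(\IN)$ shows that the factor $1/2$ is optimal. Section~\ref{sec:converse} contains the converses:

\begin{theorem}[$\ZF$] \label{theo:converse}
\begin{enumerate}
\item If $\M$ fails, then $\ell^\infty(\IN)$ is sup-reflexive.
\item If $\HB$ fails, then some sup-reflexive Banach space contains an isometric copy of $\ell^1(\IN)$.
\end{enumerate}
\end{theorem}

Together they give our main result:

\begin{corollary}[$\ZF$] \label{cor:hb}
The following statements are equivalent:
\begin{enumerate}
\item the axiom $\HB$;
\item every sup-reflexive normed space is J-reflexive;
\item every sup-reflexive Banach space is J-reflexive.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume $\HB$, and let $E$ be a normed space which is not J-reflexive. Then $\gamma(\Gamma_E)>0$ (Lemma~\ref{lem:triangular} below), so $E$ is not sup-reflexive by Theorem~\ref{theo:main}. Clearly (2) implies (3). Finally (3) implies (1) by Theorem~\ref{theo:converse}, since the canonical basis of $\ell^1(\IN)$ violates J-reflexivity.
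\end{proof}

The double limit form of James' theorem reduces to the case of a single space:

\begin{corollary}[$\ZF$] \label{cor:m}
The following statements are equivalent:
\begin{enumerate}
\item the axiom $\M$;
\item $\gamma(S)=0$ whenever $S$ is a non-empty bounded subset of a normed space and every continuous linear functional has a maximum on $S$;
\item $\ell^\infty(\IN)$ is not sup-reflexive.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{theo:main} gives $(1) \Rightarrow (2)$, and Theorem~\ref{theo:converse} gives $(3) \Rightarrow (1)$. The coordinate functionals and the indicators of the sets $\{0,\dots,k\}$ show that $\gamma(\Gamma_{\ell^\infty(\IN)}) \ge 1$, whence $(2) \Rightarrow (3)$.
\end{proof}

The proof in \cite{Mo05} rests on block compactness. A {\em normalized block sequence} of $(f_n)_n$ is a sequence $b_n=\sum_{i \in F_n} \lambda_i f_i$, where the finite sets $F_n$ are pairwise disjoint and $\sum_{i \in F_n}|\lambda_i|=1$. It is a {\em convex block sequence} if moreover all $\lambda_i \ge 0$. The ball $\Gamma_{E'}$ is {\em *weak block compact} if each of its sequences has a normalized block sequence which *weakly converges (equivalently, has one which *weakly converges to $0$). It is {\em *weak convex block compact} if each of its sequences has a *weakly convergent convex block sequence.

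Extending a theorem of Hagler and Johnson \cite{Ha-Jo}, Morillon showed with $\DC$ that $\Gamma_{E'}$ is *weak block compact when $E$ contains no asymptotically isometric copy of $\ell^1(\IN)$. The next result (Section~\ref{sec:AC}) shows that this step cannot be carried out in $\ZF+\HB$. It also shows that ``J-reflexive'' cannot be replaced by ``onto-reflexive'' in Corollary~\ref{cor:hb}.

\begin{theorem} \label{theo:cohen}
In the basic Cohen model, which satisfies $\HB$, there are:
\begin{enumerate}
\item a sup-reflexive Banach space which is not onto-reflexive;
\item a Banach space which contains no isomorphic copy of $\ell^1(\IN)$, and whose dual ball is not *weak block compact.
\end{enumerate}
\end{theorem}

In $\ZFC$, Morillon's hypothesis even yields convex block compactness (Pfitzner \cite[Proposition~11]{Pf}; see also Schlumprecht \cite{Sch}). Whether the two kinds of block compactness differ at all is Question~2 of \cite{Mo05}, and it is recorded as open in \cite[Section~6]{COP}. They coincide under Martin's axiom $\MA$ and the negation of the Continuum Hypothesis $\CH$, by a theorem of Haydon, Levy and Odell \cite{HLO}. In Section~\ref{sec:ch} we prove:

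\begin{theorem}[$\ZFC+\CH$] \label{theo:ch}
There is a compactification $K$ of $\IN$ such that the dual ball of $C(K)$ is *weak block compact and is not *weak convex block compact.
\end{theorem}

\noindent So the question is independent of $\ZFC$ (see Remark~\ref{rem:ma}).

\subsection{Questions}
The statement ``every sup-reflexive Banach space is onto-reflexive'' follows from $\HB+\DC$ (see \cite{Mo04,Mo05}), and by Theorem~\ref{theo:cohen} it does not follow from $\HB$. We do not determine its exact strength.

\begin{question}
Does this statement follow from $\HB$ and the countable Axiom of Choice?
\end{question}

\begin{question}
Which form of choice is needed for Pfitzner's solution \cite{Pf} of the boundary problem, when weak compactness is replaced in its conclusion by the double limit condition?
\end{question}

\section{James' theorem from a mean} \label{sec:james}
The functional $h$ will have the classical form $\sum_n \beta_n (b_n-w)$, where the $b_n$ are convex combinations of given functionals and $w$ is a generalized limit of $(b_n)_n$. The difficulty is that $(b_n)_n$ is built from $w$, while $w$ depends on $(b_n)_n$. Pryce resolves it by extracting a subsequence all of whose generalized limits $w$ give the same numbers $\sup_S(d-w)$, for $d$ in the span of the sequence. This is where he chooses points of $S$. We consider only the generalized limits which minimize a certain convex function, and strict convexity makes these numbers agree.

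\subsection{Definable generalized limits}
We use the following fact about ordinal definability \cite{My-Sc}.

\begin{theorem*}[{\bf Myhill, Scott}, in $\ZF$]
For every set $z$, the sets definable from $z$ and finitely many ordinals form a class $OD(z)$, which has a well-ordering definable from $z$. A set definable from $z$ and finitely many members of $OD(z)$ belongs to $OD(z)$.
\end{theorem*}

Fix a mean $m$, and $E,S,r$ as in Theorem~\ref{theo:main}. Take sequences $f=(f_n)_n$ of $\Gamma_{E'}$ and $(x_k)_k$ of $S$ witnessing $\gamma(S)>r$. After deleting finitely many $f_n$, we have for some $\vartheta>r$:
\begin{equation} \label{eq:gap}
\lim_k f_n(x_k) \ge \vartheta + \lim_k \lim_i f_i(x_k) \qquad (n \in \IN).
\end{equation}
Let $z=(E,S,f,m,r)$, where $E$ carries its normed space structure. In this section, {\em definable} means ``belonging to $OD(z)$'', and {\em least} refers to the well-ordering of $OD(z)$. (In $\ZFC$ one may delete the word ``definable'' and make arbitrary choices.)

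\begin{notation}
Let $R=\sup_{x \in S}\norme{x}$, and let $p(u)=\sup_S u$ for $u \in E'$. The mapping $p$ is sublinear and $|p(u)| \le R\norme{u}$.

For a sequence $(w_n)_n$ of $\Gamma_{E'}$, let $\Lim_n w_n \in \Gamma_{E'}$ be the functional $x \mapsto m((w_n(x))_n)$. It is definable if the sequence is.

Let $D$ be the set of convex combinations of the $f_n$ with rational coefficients, and let $(d_j)_{j \in \IN}$ be a definable enumeration of $D$, with repetitions allowed. For $g \in D^{\IN}$, let $C_n(g) \subseteq D$ be the set of rational convex combinations of $\{g_i : i \ge n\}$, and let
$$L(g)=\{w \in E' : w \text{ is definable and } w(x) \le \limsup_n g_n(x) \text{ for all } x \in E\}.$$
For $b,g \in D^\IN$, write $b \prec g$ if, for each $n$, all but finitely many terms of $b$ belong to $C_n(g)$.
\end{notation}

The relation $\prec$ is reflexive and transitive, and $b \prec g$ implies $L(b) \subseteq L(g)$. The set $L(g)$ is contained in $\Gamma_{E'}$. It is closed under midpoints, and under $\Lim$ of definable sequences. If $g$ is definable, then $\Lim_n g_n \in L(g)$, so $L(g)$ is non-empty. Replacing $x$ by $-x$, we see that
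\begin{equation} \label{eq:liminf}
w(x) \ge \liminf_n g_n(x) \qquad (w \in L(g),\ x \in E).
\end{equation}
In particular $w(x_k)=\lim_i f_i(x_k)$ for $w \in L(f)$. Evaluating at $x_k$, letting $k \to \infty$ and using \eqref{eq:gap}, we get
\begin{equation} \label{eq:theta}
p(d-w) \ge \vartheta \qquad (d \in D,\ w \in L(f)).
\end{equation}

\begin{notation}
For $w \in \Gamma_{E'}$ and definable $g \in D^\IN$, put
$$q_j(w)=2R+p(d_j-w), \qquad N(w)=\sum_{j \in \IN}2^{-j}q_j(w)^2, \qquad \rho(g)=\inf_{L(g)} N.$$
Each $q_j$ is convex with values in $[0,4R]$. So $\rho$ is bounded, and $\rho(b) \ge \rho(g)$ when $b \prec g$.
\end{notation}

\begin{lemma}[{\bf minimizers}] \label{lem:min}
Let $g \in D^\IN$ be definable. Then $N$ attains its infimum on $L(g)$. If $w,w' \in L(g)$ both attain it, then $p(d-w)=p(d-w')$ for every $d \in D$.
\end{lemma}
\begin{proof}
Let $w,w' \in L(g)$. Their midpoint $v$ belongs to $L(g)$, and $0 \le q_j(v) \le (q_j(w)+q_j(w'))/2$. Since $N(v) \ge \rho(g)$, we obtain
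\begin{equation} \label{eq:parallelogram}
\frac14 \sum_j 2^{-j}\big(q_j(w)-q_j(w')\big)^2 \le \frac{N(w)+N(w')}{2}-\rho(g).
\end{equation}
This proves the second assertion.

For the first, let $w_n$ be the least element of $L(g)$ with $N(w_n)<\rho(g)+2^{-n}$. The sequence $(w_n)_n$ is definable, so $w=\Lim_n w_n$ belongs to $L(g)$. By \eqref{eq:parallelogram}, for each $j$ the sequence $(q_j(w_n))_n$ converges to some $c_j$, and $\sum_j 2^{-j}c_j^2 = \rho(g)$. For $x \in S$ we have
$$(d_j-w)(x) \le \limsup_n\, (d_j-w_n)(x) \le \lim_n p(d_j-w_n).$$
Hence $0 \le q_j(w) \le c_j$, and $N(w) \le \rho(g)$.
\end{proof}

The next lemma is a diagonal argument of the kind used in \cite{Ha-Jo}.

\begin{lemma}[{\bf stabilization}] \label{lem:stab}
There is a definable $g \prec f$ such that $\rho(b)=\rho(g)$ for every definable $b \prec g$.
\end{lemma}
\begin{proof}
Let $g^0=f$. Given $g^n$, let $s_n$ be the supremum of $\rho(b)$ over the definable $b \prec g^n$, and let $g^{n+1}$ be the least definable $b \prec g^n$ with $\rho(b)>s_n-2^{-n}$. Since $g^n \prec g^i$ for $i \le n$, some term of $g^n$ belongs to $\bigcap_{i \le n}C_n(g^i)$. Let $g_n$ be the first such term.

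The sequence $g=(g_n)_n$ is definable. Moreover $g \prec g^i$ for each $i$, because $g_n \in C_k(g^i)$ as soon as $n \ge \max(i,k)$. If $b \prec g$ is definable, then for every $n$,
$$\rho(g) \le \rho(b) \le s_n<\rho(g^{n+1})+2^{-n} \le \rho(g)+2^{-n}. \qedhere$$
\end{proof}

\subsection{A functional without maximum}
Put $\beta_n=2^{-n^2}$ and $t_n=\sum_{i>n}\beta_i$, so that $t_n \le 4^{-n}\beta_n$. The following lemma is due to Pryce \cite[Lemmas~4 and~5]{Pr}. We include the proof to check that it requires no choice.

\begin{lemma} \label{lem:pryce}
Let $g \prec f$ be definable and let $w \in L(g)$. There is a definable $b \prec g$ such that the sums $u_n=\sum_{i<n}\beta_i(b_i-w)$ satisfy
\begin{equation} \label{eq:growth}
p(u_{n+1})>p(u_n)+\beta_n r \qquad (n \in \IN).
\end{equation}
\end{lemma}
\begin{proof}
We define $b_n \in C_n(g)$ recursively, keeping the condition
$$\mu_n:=\inf_{c \in C_n(g)} p\big(u_n+\beta_n(c-w)\big)>p(u_n)+\beta_n r.$$
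For $n=0$ it follows from \eqref{eq:theta}, as $u_0=0$. Assume it for $n$, and write $\mu_n=p(u_n)+\beta_n(r+\eta)$ with $\eta>0$. Let $b_n$ be the first $d_j \in C_n(g)$ such that $p(u_n+\beta_n(d_j-w))<\mu_n+\beta_{n+1}\eta$. Then $p(u_{n+1}) \ge \mu_n$, which gives \eqref{eq:growth}.

Let $c \in C_{n+1}(g)$. The point $c'=(\beta_n b_n+\beta_{n+1}c)/(\beta_n+\beta_{n+1})$ belongs to $C_n(g)$, and
$$(\beta_n+\beta_{n+1})\big(u_n+\beta_n(c'-w)\big)=\beta_n\big(u_{n+1}+\beta_{n+1}(c-w)\big)+\beta_{n+1}u_n.$$
Applying $p$ and taking the infimum over $c$, we get
$(\beta_n+\beta_{n+1})\mu_n \le \beta_n \mu_{n+1}+\beta_{n+1}p(u_n)$. Therefore
$$\mu_{n+1} \ge \mu_n+\beta_{n+1}(r+\eta)>p(u_{n+1})+\beta_{n+1}r.$$
The resulting sequence $b$ is defined from $z$, $g$ and $w$, so it is definable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Take $g$ as in Lemma~\ref{lem:stab}, and let $w$ minimize $N$ on $L(g)$. Take $b$ as in Lemma~\ref{lem:pryce}, and let $w'$ minimize $N$ on $L(b)$. Then $w' \in L(g)$ and $N(w')=\rho(b)=\rho(g)$. By Lemma~\ref{lem:min}, $p(d-w')=p(d-w)$ for every $d \in D$.

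Put $v_n=\sum_{i<n}\beta_i(b_i-w')$. For $n \ge 1$ there are $s>0$ and $d \in D$ such that $u_n=s(d-w)$ and $v_n=s(d-w')$. Hence $p(v_n)=p(u_n)$ for all $n$, and $(v_n)_n$ also satisfies \eqref{eq:growth}. Let
$$h=\sum_{i \in \IN}\beta_i(b_i-w') \in E',$$
so that $\norme{h-v_{n+1}} \le 2t_n$.

Suppose that $\xi \in E''$ satisfies $\xi \le p$ and $\xi(h)=p(h)$. Then $\norme{\xi} \le R$, and
\begin{align*}
\xi(v_{n+1}) &\ge p(h)-2Rt_n \ge p(v_{n+1})-4Rt_n \\
&> p(v_n)+\beta_n r-4Rt_n \ge \xi(v_n)+\beta_n r-4Rt_n.
\end{align*}
Dividing by $\beta_n$, we get $\liminf_n \xi(b_n-w') \ge r$. On the other hand, $w' \in L(b)$, so \eqref{eq:liminf} gives $\liminf_n (b_n-w')(x) \le 0$ for every $x \in E$. Thus
$$2\norme{\xi-j_E(x)} \ge \limsup_n\, (\xi-j_E(x))(b_n-w') \ge r.$$
In particular $\xi$ is not of the form $j_E(x)$ with $x \in S$, so $h$ has no maximum on $S$.
\end{proof}

\subsection{Triangular sequences}
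This is the only place where more than a mean is needed for Corollary~\ref{cor:hb}. The lemma is standard (compare \cite[Section~2.1]{Mo05}).

\begin{lemma}[$\HB$] \label{lem:triangular}
If $E$ is not J-reflexive, then $\gamma(\Gamma_E)>0$.
\end{lemma}
\begin{proof}
Let $(a_n)_n$ be a sequence of $\Gamma_E$ and let $\vartheta>0$ be such that $V_n=\spanv\{a_i : i<n\}$ and $G_n=\conv\{a_i : i \ge n\}$ are at distance at least $\vartheta$ for every $n$. The formula
$$p_n(y)=\inf\{\norme{y+v+tc}-t\vartheta : v \in V_n,\ c \in G_n,\ t \ge 0\}$$
defines a sublinear mapping on $E$ with $|p_n(y)| \le \norme{y}$. We have $p_n(\pm a_i) \le 0$ for $i<n$, and $p_n(-a_i) \le -\vartheta$ for $i \ge n$.

Apply $\HB$ once, to the sublinear mapping $(y_n)_n \mapsto \sum_n p_n(y_n)$ on the space of finitely supported sequences of $E$. This yields a sequence of linear mappings $f_n \le p_n$. So $f_n \in \Gamma_{E'}$, $f_n(a_i)=0$ for $i<n$, and $f_n(a_i) \ge \vartheta$ for $i \ge n$. Since $[-1,1]^\IN$ is sequentially compact in $\ZF$, we may pass to subsequences for which the iterated limits exist. Hence $\gamma(\Gamma_E) \ge \vartheta$.
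\end{proof}

\section{Sup-reflexive spaces when the axioms fail} \label{sec:converse}
It is known that the failure of $\HB$ produces a non-zero normed space with trivial dual (Fossy and Morillon \cite{Fo-Mo}, Luxemburg and V\"ath \cite{Lu-Va}). Theorem~\ref{theo:converse} is an easy application of that argument, which we recall. For a proper filter $\mathcal F$ on a set $I$ and $u \in \ell^\infty(I)$, put $|u|_{\mathcal F}=\limsup_{\mathcal F}|u|$.

\begin{lemma} \label{lem:positive}
If some non-zero linear functional $\varphi$ on $\ell^\infty(I)$ satisfies $|\varphi(u)| \le |u|_{\mathcal F}$ for all $u$, then some linear functional $m$ satisfies $m(u) \le \limsup_{\mathcal F}u$ for all $u$.
\end{lemma}
\begin{proof}
For $u \ge 0$, let $\psi(u)=\sup\{\varphi(v) : |v| \le u\}$. By the Riesz decomposition property, $\psi$ is additive on the positive cone, so it extends to a positive linear functional. We have $\psi(1)>0$, and $\psi(u) \le |u|_{\mathcal F}$ for $u \ge 0$. Put $m=\psi/\psi(1)$. If $c=\limsup_{\mathcal F}u$, then $u \le c+(u-c)^+$ and $|(u-c)^+|_{\mathcal F}=0$. Hence $m(u) \le c$.
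\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:converse}]
(1) Let $\varphi$ be a continuous functional on $\ell^\infty(\IN)$, and let $(e_n)_n$ be the unit vectors. The sequence $(\varphi(e_n))_n$ is absolutely summable, and $\varphi_0(u)=\sum_n \varphi(e_n)u_n$ attains its norm at a sequence of signs. The difference $\varphi-\varphi_0$ vanishes on finitely supported sequences, so it is bounded by a multiple of $\limsup_n|u_n|$. If $\M$ fails, Lemma~\ref{lem:positive} forces $\varphi=\varphi_0$.

(2) Let $p$ be sublinear on a vector space $V$, and let $f \le p$ be a linear functional on a subspace which has no linear extension to $V$ below $p$. Let $I$ be the set of linear functionals $g \le p$ which extend $f$ and are defined on subspaces of $V$. The one-dimensional extension step requires no choice. So the sets $I_x=\{g \in I : g \text{ is defined at } x\}$, $x \in V$, generate a proper filter $\mathcal F$. Define $\hat x \in \ell^\infty(I)$ by $\hat x(g)=g(x)$ on $I_x$ and $\hat x(g)=0$ elsewhere.

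If $m$ were as in the conclusion of Lemma~\ref{lem:positive}, then $x \mapsto m(\hat x)$ would be a linear extension of $f$ below $p$. Hence the normed quotient $Z$ of $(\ell^\infty(I),|\cdot|_{\mathcal F})$ has trivial dual. The class $e$ of the constant $1$ has norm one in $Z$.

Let $E$ be the completion, by Cauchy filters, of the space of finitely supported sequences of $Z$ with the norm $\sum_n \norme{y_n}$. Then $E'=\{0\}$, so $E$ is sup-reflexive. The copies of $e$ in the successive coordinates span an isometric copy of $\ell^1(\IN)$.
\end{proof}

\section{Block compactness without convex block compactness} \label{sec:ch}
In this section we work in $\ZFC$. The construction is in the tradition of the $\CH$ examples of Haydon \cite{Ha}, Kunen \cite{Ku} and Talagrand \cite{Ta}: at each step the space is modified only over a closed set of positive measure. We add slowly varying cut-off functions, which destroy the convergence of a convex block sequence while preserving countably many null sequences.

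\begin{notation}
An {\em algebra} is a closed unital subalgebra $A$ of $\ell^\infty(\IN)$ containing $c_0$. We identify $A$ with $C(K_A)$, where $K_A$ is a compactification of the discrete space $\IN$, metrizable if $A$ is separable. We put $K_A^*=K_A \setminus \IN$, and we write $\delta_n$ for the evaluation at $n \in \IN$.

A {\em disjoint sequence} is a sequence $(\nu_k)_k$ in the unit ball of $\ell^1(\IN)$ with finite, pairwise disjoint supports. It is {\em null on $A$} if $\nu_k(a) \to 0$ for every $a \in A$.
\end{notation}

\begin{lemma} \label{lem:step}
Let $A$ be a separable algebra, and let $(\nu^j_k)_k$, $j \in \IN$, be disjoint sequences which are null on $A$. Let $(g_k)_k$ be a convex block sequence of $(\delta_n)_n$ which converges on $A$ to a measure $\lambda$, and let $Z \subseteq K_A^*$ be closed with $\lambda(Z)>0$. There exists $x : \IN \to [0,1]$ such that:
\begin{enumerate}
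\item[(a)] $(g_k(x))_k$ diverges;
\item[(b)] the closure of $\supp x$ in $K_A$ is contained in $\IN \cup Z$;
\item[(c)] each $(\nu^j_k)_k$ is null on the algebra generated by $A$ and $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a dense sequence $(a_l)_l$ of $A$ and a compatible metric on $K_A$. For $n \ge 1$, let $u_n=\max(0,1-n\dist(\cdot,Z)) \in A$.

Partition $\IN$ into consecutive finite intervals $I_0<I_1<\cdots$, each so long that:
\begin{itemize}
\item $I_i$ contains the support of some $g_{k_i}$;
\item if $j \le i$ and $\supp \nu^j_k$ meets $I_0 \cup \dots \cup I_i$, then it is contained in $I_0 \cup \dots \cup I_{i+1}$.
\end{itemize}
This is possible because only finitely many supports are involved at each step. For fixed $j$ and large $k$, the support of $\nu^j_k$ then lies in two consecutive intervals.

Next choose integers $i_n \ge n$ ($n \ge 1$), with $i_{n+1}>i_n+2n$, so large that:
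\begin{itemize}
\item $g_{k_{i_n}}(u_n) \ge \lambda(Z)/2$;
\item $|\nu^j_k(a_lu_n^s)| \le 1/n$ whenever $j,l,s \le n$ and $\supp \nu^j_k$ meets some $I_i$ with $i>i_n-n$.
\end{itemize}
The first requirement can be met since $g_k(u_n) \to \lambda(u_n) \ge \lambda(Z)$. The second can be met since $a_lu_n^s \in A$.

Let $\varphi_n : \IN \to [0,1]$ take the value $\max(0,1-|i-i_n|/n)$ on $I_i$. The supports of $\varphi_n$ and $\varphi_{n+1}$ are finite and lie on opposite sides of $I_{i_n+n}$. Put $x=\sum_n \varphi_nu_n$.

We have $g_{k_{i_n}}(x) \ge \lambda(Z)/2$ and $g_{k_{i_n+n}}(x)=0$, which proves (a). The support of $\varphi_nu_n$ is finite and lies within distance $1/n$ of $Z$, which proves (b).

For (c), fix $j$, $l$ and $s \ge 1$, and let $k$ be large. Either $x$ vanishes on $\supp \nu^j_k$, or this support meets $\supp \varphi_n$ for exactly one $n=n(k)$. Along the indices of the second kind, $n(k) \to \infty$. For such $k$, we have $x=\varphi_nu_n$ on $\supp \nu^j_k$, and the oscillation of $\varphi_n^s$ there is at most $s/n$. Hence, once $n \ge j,l,s$,
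$$|\nu^j_k(a_lx^s)| \le |\nu^j_k(a_lu_n^s)|+\frac{s\norme{a_l}}{n} \le \frac{1+s\norme{a_l}}{n}.$$
So $\nu^j_k(a_lx^s) \to 0$. The functions $a_lx^s$, $s \ge 0$, span a dense subspace of the new algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ch}]
{\em The construction.} Using $\CH$, list the convex block sequences of $(\delta_n)_n$ as $(g^\beta)_{\beta<\omega_1}$, and the disjoint sequences as $(\sigma^\beta)_{\beta<\omega_1}$. We build an increasing chain $(A_\beta)_{\beta<\omega_1}$ of separable algebras. It starts with the algebra of convergent sequences, and at limit stages we take the closure of the union. Write $K_\beta$ for $K_{A_\beta}$, and $\pi^\beta_\alpha : K_\beta \to K_\alpha$ for the canonical mapping when $\alpha \le \beta$. As soon as $A_\alpha$ is built, list the sequences of pairwise disjoint Borel subsets of $K_\alpha$ as $(B^{\alpha,\xi}_n)_n$, $\xi<\omega_1$.

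We also build disjoint sequences $\nu^\alpha$ which are null on every $A_\beta$. At stage $\beta$, choose a subsequence $(\sigma^\beta_{n_k})_k$ which converges on the separable space $A_\beta$, and put
$$\nu^\beta_k=\tfrac12\big(\sigma^\beta_{n_{2k}}-\sigma^\beta_{n_{2k+1}}\big).$$
If $g^\beta$ does not converge on $A_\beta$, put $x_\beta=0$ and $Z_\beta=\varnothing$. Otherwise its limit $\lambda$ is a probability carried by $K_\beta^*$. For each of the countably many pairs $\alpha,\xi \le \beta$, the $\lambda$-measure of $\bigcup_{n \ge n_0}(\pi^\beta_\alpha)^{-1}[B_n^{\alpha,\xi}]$ tends to $0$ as $n_0 \to \infty$. Remove from $K_\beta^*$ one such tail for each pair, with total measure less than $1$. By regularity we obtain a closed set $Z_\beta \subseteq K_\beta^*$ with $\lambda(Z_\beta)>0$ such that
\begin{equation} \label{eq:avoid}
\text{for all } \alpha,\xi \le \beta, \quad \pi^\beta_\alpha[Z_\beta] \cap B_n^{\alpha,\xi}=\varnothing \text{ for all large } n.
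\end{equation}
Let $x_\beta$ be given by Lemma~\ref{lem:step}, applied to $g^\beta$, $Z_\beta$ and the sequences $\nu^\alpha$, $\alpha \le \beta$. In both cases, let $A_{\beta+1}$ be generated by $A_\beta$ and $x_\beta$. The sequences $\nu^\alpha$ remain null at successor stages by (c), and at limit stages by density.

The union $A$ of the chain is closed. Let $K=K_A$ and $K^*=K \setminus \IN$, and let $\pi_\beta : K \to K_\beta$ be the canonical mapping, which sends $K^*$ into $K_\beta^*$. By (a), no convex block sequence of $(\delta_n)_n$ converges on $A$. So the dual ball of $C(K)$ is not *weak convex block compact. By (b),
\begin{equation} \label{eq:support}
x_\beta \text{ vanishes on } K^* \setminus \pi_\beta^{-1}[Z_\beta].
\end{equation}

\smallskip
{\em Every bounded sequence $(\tau_n)_n$ of pairwise singular measures carried by $K^*$ has a *weakly convergent subsequence.} The equalities $\big\||\tau_n|-|\tau_k|\big\|=\norme{\tau_n}+\norme{\tau_k}$, $n \ne k$, are witnessed by countably many elements of $A$, which all lie in some $A_\alpha$. So the images of the $|\tau_n|$ under $\pi_\alpha$ are pairwise singular. Therefore there is $\xi$ such that each $|\tau_n|$ is carried by $K^* \cap \pi_\alpha^{-1}[B_n^{\alpha,\xi}]$.

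Let $\zeta=\max(\alpha,\xi)$. For $\beta \ge \zeta$, \eqref{eq:avoid} and \eqref{eq:support} give $|\tau_n|(x_\beta)=0$ for all large $n$. Thus the ideal $J=\{y \in A : |\tau_n|(|y|) \to 0\}$ contains these $x_\beta$, and the subalgebra $A_\zeta+J$ is dense in $A$. A subsequence of $(\tau_n)_n$ which converges on the separable space $A_\zeta$ therefore converges on $A$.

\smallskip
{\em The dual ball is *weak block compact.} Let $(\mu_n)_n$ be a sequence in this ball, viewed in $L^1(\sum_n 2^{-n}|\mu_n|)$. We use the subsequence splitting lemma (see \cite[Section~5.2]{Al-Ka}): after passing to a subsequence, there are pairwise disjoint Borel sets $H_n$ such that the restrictions of $\mu_n$ to $K \setminus H_n$ converge weakly.

Write the restriction of $\mu_n$ to $H_n$ as $\tau_n+\sigma_n+\varepsilon_n$. Here $\tau_n$ is the restriction to $H_n \cap K^*$, and $\sigma_n$ is the restriction to a finite subset of $H_n \cap \IN$, so large that $\norme{\varepsilon_n} \le 2^{-n}$. By the previous paragraph we may assume that $(\tau_n)_n$ *weakly converges. Then $(\mu_n-\sigma_n)_n$ *weakly converges as well.

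Now $(\sigma_n)_n=\sigma^\beta$ for some $\beta$, and $\nu^\beta$ is null on $A$. With the indices $n_k$ chosen at stage $\beta$, the normalized block sequence $\frac12(\mu_{n_{2k}}-\mu_{n_{2k+1}})$ thus *weakly converges to $0$.
\end{proof}

\begin{remark} \label{rem:ma}
The opposite consistency result is known (see \cite[Section~6]{COP}). Assume $\MA+\neg\CH$. Haydon, Levy and Odell \cite{HLO} proved that a Banach space $E$ whose dual ball is not *weak convex block compact contains $\ell^1(\mathfrak c)$. Since $\ell^\infty(\IN)$ is injective and is a quotient of $\ell^1(\mathfrak c)$, there is a surjective operator $T : E \to \ell^\infty(\IN)$. Let $b_n=\sum_{i \in F_n}\lambda_i\,\delta_i \circ T$ be a normalized block sequence. If $Tx$ is the sequence of signs of the $\lambda_i$, then $b_n(x)=1$ for all $n$. So $\Gamma_{E'}$ is not *weak block compact.
\end{remark}

\section{Comments on the axioms} \label{sec:AC}
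The two axioms of \cite{Mo05} are the following.

\begin{axiom}[$\HB$]
{\em If $p$ is a sublinear mapping on a real vector space, then each linear functional defined on a subspace and dominated there by $p$ extends to a linear functional on the whole space dominated by $p$.}
\end{axiom}

\begin{axiom}[$\DC$]
{\em If $\mathcal R$ is a relation on a non-empty set such that every element has an $\mathcal R$-successor, then there is a sequence in which each term is followed by one of its $\mathcal R$-successors.}
\end{axiom}

Applying $\HB$ to $p=\limsup$ gives $\M$. The axiom $\M$ also holds when there is a free ultrafilter on $\IN$, but it is not provable in $\ZF+\DC$ (see \cite{Pi-So}).

We use three standard facts about the basic Cohen model $\mathcal N$ built over a ground model $V$ (see \cite{Ha-Le} and \cite[Chapters~5 and~7]{Je}).
\begin{itemize}
\item $\mathcal N$ satisfies the Boolean Prime Ideal axiom, hence $\HB$.
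\item In $\mathcal N$, the infinite set $X \subseteq \{0,1\}^\IN$ of added Cohen reals has no countably infinite subset. In particular $\DC$ fails, so $\HB$ is strictly weaker than $\HB+\DC$.
\item Each real of $\mathcal N$ belongs to $V[a_1,\dots,a_k]$ for some $a_1,\dots,a_k \in X$, and all other elements of $X$ are Cohen generic over this model.
\end{itemize}
Dedekind-finite sets already appear as an obstruction to James' sequential criterion in \cite{Mo04}.

\begin{proof}[Proof of Theorem~\ref{theo:cohen}]
We work in $\mathcal N$. As $X$ is linearly ordered, the union of a sequence of finite subsets of $X$ is countable, hence finite. Consequently, all elements of the Banach spaces $c_0(X)$ and $\ell^1(X)=c_0(X)'$ have finite support.

(1) Each element of $\ell^1(X)$ attains its norm at its sign function, which belongs to the unit ball of $c_0(X)$. So $c_0(X)$ is sup-reflexive. The functional $y \mapsto \sum_{a \in X}y(a)$ on $\ell^1(X)$ does not come from $c_0(X)$, since $X$ is infinite.

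(2) Every sequence of $E=\ell^1(X)$ lies in a finite-dimensional subspace, so $E$ contains no copy of $\ell^1(\IN)$. Define $f_i \in \Gamma_{E'}$ on the unit vectors by $f_i(e_a)=(-1)^{a(i)}$, and let $b_n=\sum_{i \in F_n}\lambda_if_i$ be a normalized block sequence. The sets $F_n$ and the coefficients $\lambda_i$ are coded by one real, which lies in some $V[a_1,\dots,a_k]$. Since the $F_n$ are finite and disjoint, the set
$$\Big\{a \in \{0,1\}^\IN : \sum_{i \in F_n}\lambda_i(-1)^{a(i)}=1 \text{ for infinitely many } n\Big\}$$
is a dense $G_\delta$ coded in that model. It contains every $a \in X \setminus \{a_1,\dots,a_k\}$, and for such $a$ the sequence $(b_n(e_a))_n$ does not tend to $0$. Hence $\Gamma_{E'}$ is not *weak block compact.
\end{proof}

\end{document}
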